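\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\A}{{\mathsf A}}
\newcommand{\Lv}{{\mathrm Lv}}
\newcommand{\cb}[1]{\langle{#1}\rangle}

\begin{document}
\title{Optimal Aubin inequality and rigidity in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T.~Aubin improved the Sobolev inequality on $\S^d$ under a center of mass condition, at the price of a lower order term with a non-explicit constant. We prove that in all sufficiently large dimensions the optimal factor $2^{2/d}$ is gained with no such price. This is the analogue for the Sobolev inequality of the Chang-Yang conjecture on $\S^2$. We also obtain a rigidity result up to the energy of two bubbles, and the second best Sobolev constant of high-dimensional spherical space forms. The proofs exploit the remainder term of the \emph{carr\'e du champ} method. Low dimensions are left open.
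\end{abstract}

\section{Introduction}\label{Sec:Intro}

On the unit sphere $\S^d\subset\R^{d+1}$, $d\ge3$, we denote by $d\mu$ the normalized surface measure and by $\|\cdot\|_r$ the norm of $\mathrm L^r(\S^d,d\mu)$. All integrals are over $\S^d$ unless otherwise specified, and
\[
p=2^*=\frac{2\,d}{d-2}\,,\qquad\A=\frac4{d\,(d-2)}\,.
\]
The sharp \emph{Sobolev inequality} reads
\begin{equation}\label{Sobolev}
\A\,\|\nabla u\|_2^2\ge\|u\|_p^2-\|u\|_2^2\quad\forall\,u\in\mathrm H^1(\S^d)\,.
\end{equation}
Its optimal functions are the constants and their conformal images, or \emph{bubbles}. We say that $u$ is \emph{balanced} if
\begin{equation}\label{Balanced}
\int x\,|u|^p\,d\mu=0\,.
\end{equation}
This condition prevents concentration at a single point. T.~Aubin proved in~\cite{Au79} that for any $\varepsilon>0$ there is a constant $B$ such that all balanced functions satisfy
\begin{equation}\label{Aubin}
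\big(2^{-2/d}+\varepsilon\big)\,\A\,\|\nabla u\|_2^2+B\,\|u\|_2^2\ge\|u\|_p^2\,.
\end{equation}
Two equal bubbles concentrating at antipodal points show that $\varepsilon$ cannot be negative, and $u=1$ shows that $B\ge1$. The problem studied here is whether \emph{one can take $\varepsilon=0$ and $B=1$ simultaneously}. Equivalently, let $\mathcal C_d\le2^{2/d}$ be the best constant in
\[
\A\,\|\nabla u\|_2^2\ge\mathcal C_d\,\big(\|u\|_p^2-\|u\|_2^2\big)\quad\mbox{for all balanced }u\in\mathrm H^1(\S^d)\,.
\]
Is it true that $\mathcal C_d=2^{2/d}$?

On $\S^2$, where the Onofri inequality replaces~\eqref{Sobolev}, the corresponding statement is the conjecture of S.-Y.A.~Chang and P.~Yang~\cite{CY87}. It was proved thirty years later by C.~Gui and A.~Moradifam~\cite{GM} with the \emph{sphere covering inequality}, which is a two-dimensional tool. For $d\ge3$, Chang and Yang showed in~\cite{CY91} that $\mathcal C_d>1$ by a compactness argument. Related improvements by nonlinear flows are found in~\cite{DEL}; the explicit gain obtained there for even functions vanishes at $p=2^*$. F.~Hang and X.~Wang~\cite{HW} extended~\eqref{Aubin} to higher order moments, with $\varepsilon>0$ and $B$ unspecified. Since any function can be balanced by a conformal transformation, $\mathcal C_d-1$ is also a stability constant for~\eqref{Sobolev}; see~\cite{BiE,DEFFL,AKRW} for stability measured in Sobolev norms. As far as we know, $\mathcal C_d$ has not been determined in any dimension $d\ge3$.

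Our starting point is the idea used by J.~Dolbeault and M.J.~Esteban in~\cite{DE} for subcritical exponents. The \emph{carr\'e du champ} method of~\cite{BaE} discards nonnegative terms, and an improved inequality follows if these terms are kept and bounded from below. At the critical exponent, the scalar remainder $\int|\nabla u|^4\,u^{-2}\,d\mu$ of~\cite{DE} is no longer available and only a trace-free Hessian is left. We show that this term controls the gradient of a vector-valued map $\Phi$ which is constant on bubbles. Below the energy of two bubbles, this gradient is bounded from below by a weighted Poincar\'e inequality. Comparing the two estimates gains a factor of order $d$, which is why our results are stated in high dimensions.

\section{Main results}\label{Sec:Main}

We begin with the answer to the above question.
\begin{theorem}\label{Thm:Aubin} There is an integer $d_0$ such that $\mathcal C_d=2^{2/d}$ for all $d\ge d_0$. In other words, any balanced function $u\in\mathrm H^1(\S^d)$ satisfies
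\begin{equation}\label{Sharp}
\frac4{d\,(d-2)}\,\|\nabla u\|_2^2\ge2^{2/d}\,\big(\|u\|_p^2-\|u\|_2^2\big)\,.
\end{equation}
Equality holds if and only if $u$ is constant.\end{theorem}
The threshold $d_0$ comes from elementary estimates and could be computed, but we have not done so.

Next, let us consider the positive solutions of
\begin{equation}\label{Eq:w}
-\,\Delta w+\lambda\,w=\tfrac14\,d\,(d-2)\,w^{p-1}\quad\mbox{on }\S^d\,.
\end{equation}
They are constant if $0<\lambda<d\,(d-2)/4$, by~\cite{GS,BV}. If $\lambda=d\,(d-2)/4$, they are bubbles by~\cite{Ob}, and then $\int w^p\,d\mu=1$. When $d=3$, they are again constant for slightly larger values of $\lambda$, by~\cite{BL}. Our second result holds for all larger values of $\lambda$, under an energy bound.
\begin{theorem}\label{Thm:Rigidity} Let $d\ge d_0$ and $\lambda>d\,(d-2)/4$. Any smooth positive solution of~\eqref{Eq:w} such that $\int w^p\,d\mu\le2$ is constant.\end{theorem}

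The factor $2$ in~\eqref{Sharp} can be increased under symmetry assumptions.
\begin{theorem}\label{Thm:Forms} There is a universal constant $C_0$ with the following property. Let $\Gamma\subset\mathrm O(d+1)$ be a group of order $N\ge2$ acting freely on $\S^d$, with $d\ge C_0\,N^7$. Then any $\Gamma$-invariant function $u\in\mathrm H^1(\S^d)$ satisfies
\[
\frac4{d\,(d-2)}\,\|\nabla u\|_2^2\ge N^{2/d}\,\big(\|u\|_p^2-\|u\|_2^2\big)\,,
\]
with equality if and only if $u$ is constant.\end{theorem}
Concentration on an orbit shows that $N^{2/d}$ is optimal. In the language of the \emph{AB program}~\cite{DH}, Theorem~\ref{Thm:Forms} says that the second best constant of $\S^d/\Gamma$ is $B_0=\mathrm{Vol}(\S^d/\Gamma)^{-2/d}$. Upper bounds on $B_0$ for quotients of the sphere go back to~\cite{HV}. For $N=2$, the isoperimetric theorem of~\cite{Vi} suggests another approach, which we do not pursue. It does not seem suited to Theorem~\ref{Thm:Aubin}, because the level sets of a balanced function need not be balanced.

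In an arbitrary dimension, we can at least take $\varepsilon=0$ in~\eqref{Aubin} with an explicit~$B$.
\begin{proposition}\label{Prop:AllDim} If $d\ge3$ and $u\in\mathrm H^1(\S^d)$ is balanced, then
\[
\A\,\|\nabla u\|_2^2+\tfrac{d+2}{d-2}\,\|u\|_2^2\ge2^{2/d}\,\|u\|_p^2\,.
\]
\end{proposition}
For even functions, see~\cite{HV}. The argument splits a function according to its sign, as in~\cite{AH}, and uses H\"older's inequality in the form
\begin{equation}\label{Holder}
\|\phi\|_{\mathrm L^p(\varrho)}^2\ge\|\phi\|_{\mathrm L^2(\varrho)}^{2+4/d}\,\|\phi\|_{\mathrm L^1(\varrho)}^{-4/d}\,.
\end{equation}
\begin{proof} Assume that $\varrho=|u|^p\mu$ is a probability measure. Let $\phi=x_i$, $s_\pm=\int\phi_\pm^2\,d\varrho$ and $s=s_++s_-$. By~\eqref{Balanced}, $\int\phi_+\,d\varrho=\int\phi_-\,d\varrho\le\sqrt s/2$, so that
\[
\|\phi_+u\|_p^2+\|\phi_-u\|_p^2\ge(4/s)^{2/d}\,\big(s_+^{1+2/d}+s_-^{1+2/d}\big)\ge2^{2/d}\,s\,.
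\]
We apply~\eqref{Sobolev} to $\phi_\pm u$ and sum over $i$, using $\sum_i|\nabla(x_i\,u)|^2=|\nabla u|^2+d\,u^2$.\end{proof}

The remainder term is studied in Section~\ref{Sec:Carre}. The Poincar\'e inequality and the three theorems are proved in Section~\ref{Sec:Energy}. From now on, $C$ denotes a positive \emph{universal} constant, in particular independent of $d$, which may change from line to line. We write $f\simeq h$ if $f/C\le h\le C\,f$.

\section{\emph{Carr\'e du champ} method and the remainder term}\label{Sec:Carre}

In this section $d\ge6$, $\tau>0$ and $u$ is a smooth positive solution of
\begin{equation}\label{EL}
-\,\A\,\Delta u+(1+\tau)\,u=K\,u^{p-1}\,,\qquad K(x)=\kappa+\ell\cdot x\,,
\end{equation}
with $\kappa\in\R$ and $\ell\in\R^{d+1}$. The vector $\ell$ will be the Lagrange multiplier of~\eqref{Balanced}. We write $\ell\cdot x=|\ell|\,y$, where $y$ is the coordinate of $x$ along a unit vector, which is arbitrary if $\ell=0$. With $g$ the metric of $\S^d$, let
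\[
v=u^{-\frac2{d-2}}\,,\qquad P=\tfrac1d\,\Delta v\,,\qquad\Lv=\nabla^2v-P\,g\,.
\]
Then $u^p=v^{-d}$, $u^2=v^{2-d}$, and~\eqref{EL} becomes
\begin{equation}\label{Eq:v}
2\,v\,P-|\nabla v|^2+(1+\tau)\,v^2=K\,.
\end{equation}
We also set
\[
q=\int u^2\,d\mu\,,\quad d\nu=\frac{u^2}q\,d\mu\,,\quad\beta=-\int y\,u^2\,d\mu\,,\quad I=\int|\nabla v|^2\,u^p\,d\mu\,.
\]
Tangent vectors are regarded as vectors of $\R^{d+1}$. Since $-\Delta x=d\,x$, integration by parts gives, for any $k>0$,
\begin{equation}\label{IPP}
\int\frac P{v^k}\,d\mu=\frac kd\int\frac{|\nabla v|^2}{v^{k+1}}\,d\mu\,,\qquad\int\frac{\nabla v}{v^{k+1}}\,d\mu=-\,\frac dk\int\frac x{v^k}\,d\mu\,.
\end{equation}

The first identity below is the elliptic form of the \emph{carr\'e du champ} computation, as in~\cite{Ob,GS,BV}. The second one is the identity of Kazdan and Warner~\cite{KW}.
\begin{lemma}\label{Lem:Identities} With the above notation,
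\begin{align}
&\int\frac{\|\Lv\|^2}v\,d\nu=(d-1)\,\tau\int\frac{|\nabla v|^2}v\,d\nu-\frac{d-1}{2\,q}\int\ell\cdot\nabla v\;u^p\,d\mu\,,\label{Obata}\\
&\int u^p\,\nabla K\,d\mu=-\,\frac{2\,d\,\tau}{d-2}\int x\,u^2\,d\mu\,,\qquad|\ell|\int(1-y^2)\,u^p\,d\mu=\frac{2\,d\,\tau}{d-2}\,\beta\,,\label{KW}\\
&\int K\,u^p\,d\mu-(1+\tau)\,q=\frac{d-2}d\,I\,,\qquad\int v^2\,d\nu\le\frac\kappa{1+\tau}\,.\label{Moments}
\end{align}
\end{lemma}
\begin{proof} Let $Y=\frac12\,\nabla K-\tau\,v\,\nabla v$. By differentiating~\eqref{Eq:v}, we get
\begin{equation}\label{GradP}
v\,\nabla(P+v)=\Lv\,\nabla v+Y\,.
\end{equation}
Since $\mathrm{Ric}=(d-1)\,g$, we have $\mathrm{div}\,\Lv=(d-1)\,\nabla(P+v)$, and therefore
\[
\mathrm{div}\big(v^{1-d}\,\Lv\big)=(d-1)\,v^{-d}\,Y\,.
\]
Integrating against $\nabla v$ gives~\eqref{Obata}. Integrating against $\nabla x_i$, whose covariant derivative is a multiple of $g$, gives $\int v^{-d}\,Y\,d\mu=0$. By~\eqref{IPP} with $k=d-2$, this is the first identity in~\eqref{KW}. The second one is its component in the direction of the coordinate $y$. Finally, \eqref{Eq:v} and~\eqref{IPP} show that
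\[
\int\big(K-(1+\tau)\,v^2\big)\,v^{j-d}\,d\mu=\frac{d-2\,j-2}d\int|\nabla v|^2\,v^{j-d}\,d\mu\,,\quad j=0\,,\,2\,.
\]
The case $j=0$ is the identity in~\eqref{Moments}. For $j=2$, the right-hand side is nonnegative. Moreover $\int K\,u^2\,d\mu=\kappa\,q-|\ell|\,\beta\le\kappa\,q$, because $\beta\ge0$ by~\eqref{KW}. This proves the inequality in~\eqref{Moments}.\end{proof}

In order to exploit the left-hand side of~\eqref{Obata}, we introduce the $\R^{d+1}$-valued maps
\[
F=\nabla v-P\,x\,,\qquad\Phi=\Theta(F)\,,\qquad\mbox{where}\quad\Theta(z)=\frac z{\sqrt{\cb z}}\,,\quad\cb z=\sqrt{1+|z|^2}\,.
\]
For a bubble, $v$ is affine and $F$ is constant. In conformal geometry, $F$ is the spatial part of the tractor associated with $v$: see~\cite{BEG}. The map $\Theta$ is a diffeomorphism of $\R^{d+1}$. The eigenvalues of the symmetric matrix $\cb z^{1/2}\,D\Theta(z)$ lie in $[1/2,1]$, and $\cb z\le1+|\Theta(z)|^2$. Hence
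\begin{equation}\label{Inverse}
\big|F-\Theta^{-1}(a)\big|\le2\,\big(1+|\Phi|+|a|\big)\,|\Phi-a|\quad\forall\,a\in\R^{d+1}\,.
\end{equation}
We write $|D\Phi|^2=\sum_i|\nabla\Phi_i|^2$.
\begin{lemma}\label{Lem:Remainder} Assume that $\|u\|_p=1$, $\tau\le1$ and $1/2\le K\le2$. Then
\begin{equation}\label{Pointwise}
v+\frac{1+|\nabla v|^2}v\simeq\cb F\,,\quad P+(1+\tau)\,v-\sqrt{(1+\tau)\,K}\simeq|\Phi|^2\,,\quad\frac{|\nabla v|^2}v\le C\,|\Phi|^2
\end{equation}
and
\begin{equation}\label{Remainder}
\int|D\Phi|^2\,d\nu\le C\left(d\,\tau\int|\Phi|^2\,d\nu+\frac{d\,|\ell|\,\sqrt I+|\ell|^2}q\right).
\end{equation}
\end{lemma}
\begin{proof} Let $G=P+(1+\tau)\,v$ and $G_*=\sqrt{(1+\tau)\,K}$. By~\eqref{Eq:v},
\[
G=\frac{|\nabla v|^2+(1+\tau)\,v^2+K}{2\,v}\ge G_*+\frac{|\nabla v|^2}{2\,v}\,,\qquad G^2-G_*^2=P^2+(1+\tau)\,|\nabla v|^2\simeq|F|^2\,.
\]
Thus $G\simeq\cb F$ and $G-G_*\simeq|F|^2/\cb F=|\Phi|^2$, which proves~\eqref{Pointwise}.

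For a tangent vector $X$, the derivative of $\nabla v$ in $\R^{d+1}$ is $\nabla^2v\,X-(X\cdot\nabla v)\,x$. Consequently
\[
D_XF=\Lv\,X-\big(X\cdot\nabla(P+v)\big)\,x\,.
\]
Using~\eqref{GradP} and then~\eqref{Pointwise}, we obtain
\[
|D\Phi|^2\le\frac{|DF|^2}{\cb F}\le\frac{v+2\,|\nabla v|^2/v}{\cb F}\,\frac{\|\Lv\|^2}v+\frac{2\,|Y|^2}{v^2\,\cb F}\le C\left(\frac{\|\Lv\|^2}v+\frac{|\ell|^2}{v^2}+\tau^2\,|\Phi|^2\right).
\]
We integrate with respect to $\nu$ and notice that $\int v^{-2}\,d\nu=1/q$. Then~\eqref{Remainder} follows from~\eqref{Obata}, from the last estimate in~\eqref{Pointwise} and from $\int|\nabla v|\,u^p\,d\mu\le\sqrt I$.\end{proof}

The function $G$ is a version of the usual $P$-function, see~\cite{Wa}. It has been combined with weighted Poincar\'e inequalities in stability problems, for instance in~\cite{CG}. Here the normalization of $\Phi$ is chosen so that both integrals in~\eqref{Remainder} involve the same measure $\nu$.

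\section{Inequalities based on the energy bound}\label{Sec:Energy}

A minimizing sequence for~\eqref{Sharp} could concentrate part of its mass, so we have to allow for atoms. Let $u$ be as in Section~\ref{Sec:Carre} and assume that
\begin{equation}\label{Atoms}
\varrho=u^p\,\mu+\sum_jm_j\,\delta_{x_j}\quad\mbox{with}\quad m_j>0\,,\quad K(x_j)=m_j^{-2/d}\,,\quad\nabla K(x_j)=0
\end{equation}
is a probability measure. The family of atoms is at most countable and may be empty. In integrals with respect to $\varrho$, we give $v$ the value $0$ at the atoms, so that $v^2\,d\varrho=q\,d\nu$. Notice that $q\le\|u\|_p^2\le1$.
\begin{lemma}\label{Lem:Sobolev} Any Lipschitz function $\phi$ satisfies
\begin{equation}\label{SobolevPhi}
\|\phi\|_{\mathrm L^p(\varrho)}^2\le\A\,q\int|\nabla\phi|^2\,d\nu+\int\big(K-\tau\,v^2\big)\,\phi^2\,d\varrho\,.
\end{equation}
In particular, if $\ell=0$ and $\kappa\,\varrho(\{\phi\neq0\})^{2/d}\le1$, then
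\begin{equation}\label{Dirichlet}
\tau\int\phi^2\,d\nu\le\A\int|\nabla\phi|^2\,d\nu\,.
\end{equation}
\end{lemma}
\begin{proof} We have $\|\phi\|_{\mathrm L^p(\varrho)}^2\le\|\phi\,u\|_p^2+\sum_jm_j^{2/p}\,\phi(x_j)^2$ and $m_j^{2/p}=K(x_j)\,m_j$. We apply~\eqref{Sobolev} to $\phi\,u$ and use~\eqref{EL} in the identity
\[
\|\nabla(\phi\,u)\|_2^2=\int\big(u^2\,|\nabla\phi|^2-\phi^2\,u\,\Delta u\big)\,d\mu\,.
\]
This proves~\eqref{SobolevPhi}, and~\eqref{Dirichlet} follows by H\"older's inequality.\end{proof}

Until the end of the proof of Proposition~\ref{Prop:Rigidity}, we assume that $d\ge100$, that $\kappa\le2^{2/d}$ and that we are in one of the following cases:
\begin{enumerate}
\item[(a)] $\ell=0$ and there are no atoms,
\item[(b)] $\tau=2^{2/d}-1$ and $\int x\,d\varrho=0$.
\end{enumerate}
In both cases $\int K\,d\varrho=\kappa$, and~\eqref{SobolevPhi} with $\phi=1$ gives $\kappa\ge1$. Let
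\[
\sigma=\int y^2\,d\varrho\,,\qquad\Lambda=\frac{d\,|\ell|}{2\,\kappa}\,,\qquad T=\frac{d\,\tau}{2\,\kappa}\,.
\]
If $\ell\neq0$, the atoms are located at $y=\pm1$ by~\eqref{Atoms}. Hence~\eqref{KW} can be written as
\begin{equation}\label{KW2}
|\ell|\,(1-\sigma)=\frac{2\,d\,\tau}{d-2}\,\beta\,,\qquad0\le\beta\le q\,.
\end{equation}
\begin{lemma}\label{Lem:Apriori} In case {\rm(a)}, $\tau\le4/(d-2)$. In case {\rm(b)}, $\Lambda\le\frac35\,(1-\sigma)$.\end{lemma}
\begin{proof} In case (a), let $c_i$ be a median of the coordinate $x_i$ for $\varrho$. We apply~\eqref{Dirichlet} to $(x_i-c_i)_\pm$ and sum over the signs and over $i$. Since $\int x\,d\nu=0$ by~\eqref{KW}, this gives $\tau\,\big(1+\sum_ic_i^2\big)\le\A\,d=4/(d-2)$.

In case (b), we take $\phi=1-y$, so that $\int\phi\,d\varrho=1$ and $\int\phi^2\,d\varrho=1+\sigma$. From $4\,y^3\le3\,y+1$ on $[-1,1]$, we know that $\int y^3\,d\varrho\le1/4$. By~\eqref{Holder} and~\eqref{SobolevPhi},
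\[
(1+\sigma)^{1+2/d}\le\kappa\,(1+\sigma)+|\ell|\,\big(\tfrac14-2\,\sigma\big)+\int\big(\A\,(1-y^2)-\tau\,(1-y)^2\big)\,u^2\,d\mu\,.
\]
Since $\tau\ge\frac2d\log2$, we have $\A/\tau\le3/(d-2)<1$, and therefore
\[
\A\,(1-y^2)-\tau\,(1-y)^2=(4\,\tau-2\,\A)\,y-(\tau-\A)\,(1+y)^2-2\,\A\,y^2\le(4\,\tau-2\,\A)\,y\,.
\]
By~\eqref{KW2}, the last integral is at most $-\,(4\,\tau-2\,\A)\,\beta\le-\,(2-\frac7d)\,|\ell|\,(1-\sigma)$. Using $\kappa\le2^{2/d}$, we arrive at
\[
\Big(\frac74-\frac7d\Big)\,|\ell|\le\kappa\,(1+\sigma)\left(1-\Big(\frac{1+\sigma}2\Big)^{2/d}\right)\le\frac{2\,\kappa}d\,(1+\sigma)\,\log\frac2{1+\sigma}\le\frac{2\,\kappa}d\,(1-\sigma)\,.
\]
The conclusion follows from $\frac74-\frac7d\ge\frac53$.\end{proof}

In particular, $\tau\le1$ and $1/2\le K\le2$. The next lemma shows that the loss due to the multiplier $\ell$ in~\eqref{SobolevPhi} is smaller than the gain due to the term $\tau\,v^2$.
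\begin{lemma}\label{Lem:Poincare} The measure $\varrho$ has no atoms. For any Lipschitz function $\phi$, there is some $c\in\R$ such that
\begin{equation}\label{Poincare}
\int(\phi-c)^2\,d(\nu+\varrho)\le\frac{50\,\A}\tau\int|\nabla\phi|^2\,d\nu\,.
\end{equation}
\end{lemma}
\begin{proof} Let $\theta=9/10$ and $W=(K-\theta\,\tau\,v^2)_+$. We claim that
\begin{equation}\label{Mass}
\int W^{d/2}\,d\varrho\le2\int e^{\Lambda\,y-\theta\,T\,v^2}\,d\varrho\le2\,\Big(1-\frac{T\,q}{40}\Big)\,.
\end{equation}
The first inequality follows from $\kappa^{d/2}\le2$ and $(1+s)_+\le e^s$. For the second one, we use $e^{\Lambda y}\le1+\Lambda\,y+(e^\Lambda-1-\Lambda)\,y^2$ and $\Lambda\int y\,d\varrho=0$ to write
\[
\int e^{\Lambda\,y-\theta\,T\,v^2}\,d\varrho\le1+\sigma\,(e^\Lambda-1-\Lambda)-e^{-\Lambda}\,J\,,\qquad J=\int\big(1-e^{-\theta\,T\,v^2}\big)\,d\varrho\,.
\]
The function $\chi(s)=(1-e^{-s})/s$ is convex and decreasing. By Jensen's inequality and~\eqref{Moments},
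\[
J=\theta\,T\,q\int\chi\big(\theta\,T\,v^2\big)\,d\nu\ge\theta\,T\,q\;\chi(\theta\,s_0)\,,\qquad s_0=\frac{d\,\tau}{2\,(1+\tau)}\,.
\]
In case (a), $\Lambda=0$ and $s_0\le2$ by Lemma~\ref{Lem:Apriori}. Hence $J\ge\frac25\,T\,q$ and~\eqref{Mass} holds.

In case (b), $s_0=\frac d2\,(1-2^{-2/d})\le\log2$, so that
\[
J\ge\frac{1-2^{-9/10}}{\log2}\,T\,q\ge\frac23\,T\,q\,.
\]
Since $\Lambda\le1$, we have $e^\Lambda-1-\Lambda\le\frac12\,\Lambda^2\,(1-\Lambda/3)^{-1}\le\frac12\,\Lambda^2\,e^{\Lambda/2}$. Lemma~\ref{Lem:Apriori} gives $\sigma\,e^{3\Lambda/2}\le\sigma\,e^{1-\sigma}\le1$. Using Lemma~\ref{Lem:Apriori} again and~\eqref{KW2}, we find
\[
e^\Lambda\,\sigma\,(e^\Lambda-1-\Lambda)\le\frac{\Lambda^2}2\le\frac3{10}\,\Lambda\,(1-\sigma)\le\frac35\,\frac d{d-2}\,T\,q\,.
\]
Then~\eqref{Mass} follows from $e^{-3/5}\,\big(\frac23-\frac35\cdot\frac{100}{98}\big)\ge\frac1{40}$.

By~\eqref{Sobolev} and~\eqref{EL}, $\|u\|_p^2\le\int W\,u^p\,d\mu$. H\"older's inequality then shows that $\int W^{d/2}\,u^p\,d\mu\ge1$. An atom would add $m_j\,K(x_j)^{d/2}=1$ to this integral, in contradiction with~\eqref{Mass}. Hence there is no atom.

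Let $c$ be a median of $\phi$ for the measure $W^{d/2}\,\varrho$, and let $\psi=(\phi-c)_\pm$. By H\"older's inequality and~\eqref{Mass},
\[
\int W\,\psi^2\,d\varrho\le\Big(1-\frac{T\,q}{40}\Big)^{2/d}\,\|\psi\|_{\mathrm L^p(\varrho)}^2\le\Big(1-\frac{\tau\,q}{40\,\kappa}\Big)\,\|\psi\|_{\mathrm L^p(\varrho)}^2\,.
\]
Inserting this estimate in~\eqref{SobolevPhi} and dividing by $q$, we obtain
\[
\frac\tau{10}\int\psi^2\,d\nu+\frac\tau{40\,\kappa}\int\psi^2\,d\varrho\le\A\int|\nabla\psi|^2\,d\nu\,.
\]
Since $40\,\kappa\le50$, the sum over the two signs gives~\eqref{Poincare}.\end{proof}

\begin{proposition}\label{Prop:Rigidity} There is an integer $d_0\ge100$ such that, if $d\ge d_0$, then $u\equiv1$ in both cases {\rm(a)} and {\rm(b)}.\end{proposition}
\begin{proof} By Lemma~\ref{Lem:Poincare}, $\varrho=u^p\mu$, so that Lemma~\ref{Lem:Remainder} applies. Let
\[
M^2=\int|\Phi|^2\,d(\nu+\varrho)\,.
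\]
In what follows, \emph{large $d$} means larger than a universal constant.

\smallskip\noindent\underline{1) The multiplier.} By~\eqref{Pointwise}, $I\le C\int(1+v^2)\,|\Phi|^2\,d\varrho\le C\,M^2$. Let us prove that
\begin{equation}\label{ell}
|\ell|\le C\,\tau\,q\,M\,.
\end{equation}
Only case (b) has to be considered. Then~\eqref{Poincare} with $\phi=y$ gives $\sigma\le50\,\A/\tau\le1/2$ for large $d$. Since $\beta=\int(q-v^2)\,y\,d\varrho$, we deduce from~\eqref{Moments} that
\[
\beta^2\le\int v^4\,d\varrho-q^2\le q\,\Big(\frac\kappa{1+\tau}-q\Big)\le q\,I\qquad\mbox{and}\qquad1\le\kappa\le2\,q+I\,.
\]
Together with $\beta\le q$, this gives $\beta^2\le\beta^2\,(2\,q+I)\le3\,q^2\,I$. Now~\eqref{ell} follows from~\eqref{KW2}.

\smallskip\noindent\underline{2) The map $\Phi$ is almost constant.} By~\eqref{Remainder} and~\eqref{ell},
\[
\int|D\Phi|^2\,d\nu\le C\,d\,\tau\,M^2\,.
\]
We apply~\eqref{Poincare} to each component of $\Phi$ and recall that $\A\le C/d^2$. The parameter $\tau$ cancels, and we find some $a\in\R^{d+1}$ such that $\int|\Phi-a|^2\,d(\nu+\varrho)\le C\,M^2/d$. For large $d$, the triangle inequality yields
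\begin{equation}\label{Close}
M\le2\,|a|\,,\qquad\|\Phi-a\|_{\mathrm L^2(\nu+\varrho)}\le\frac C{\sqrt d}\,|a|\le\frac{|a|}2\,.
\end{equation}
It is enough to prove that $a=0$, as this implies $\Phi=0$, $F=0$ and $\nabla v=0$. Assume by contradiction that $a\neq0$.

\smallskip\noindent\underline{3) A lower bound on the average of $P$.} Let $\omega=\nu$ and $k=d-2$ in case (a). Let $\omega=\varrho$ and $k=d$ in case (b). Then $\omega$ is a probability measure proportional to $v^{-k}\mu$. Its barycenter is $0$, by~\eqref{KW} in case (a) and by assumption in case (b). According to~\eqref{IPP},
\begin{equation}\label{Averages}
\int x\,d\omega=0\,,\qquad\int\frac{\nabla v}v\,d\omega=0\,,\qquad\int P\,d\omega=\frac kd\int\frac{|\nabla v|^2}v\,d\omega\,.
\end{equation}
In both cases, \eqref{Moments} shows that $\int v^2\,d\omega\le\kappa/(1+\tau)$, hence $(1+\tau)\int v\,d\omega\le\sqrt{(1+\tau)\,\kappa}$. By Taylor's formula, $\int\sqrt K\,d\omega\ge\sqrt\kappa-C\,|\ell|^2$. Integrating the second estimate in~\eqref{Pointwise} and using~\eqref{Close}, we get
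\[
\frac{|a|^2}4\le\int|\Phi|^2\,d\omega\le C\int P\,d\omega+C\,|\ell|^2\,.
\]
Since $\tau\le C/d$, we have $|\ell|\le C\,|a|/d$ by~\eqref{ell}. For large $d$, we conclude that
\begin{equation}\label{Lower}
|a|^2\le C\int P\,d\omega\,.
\end{equation}

\smallskip\noindent\underline{4) Two upper bounds.} Let $F_a=\Theta^{-1}(a)$. Since $P=-\,x\cdot F$, it follows from~\eqref{Averages}, \eqref{Inverse} and~\eqref{Close} that
\[
\int P\,d\omega=-\int x\cdot(F-F_a)\,d\omega\le\frac C{\sqrt d}\,|a|\,\big(1+|a|\big)\,.
\]
By~\eqref{Lower}, this forces $|a|\le1$ for large $d$, and so $|F_a|\le C$. We then have
\[
\Big|\frac{\nabla v}v\cdot(F-F_a)\Big|\le C\,|\Phi|\,|\Phi-a|\,.
\]
Indeed, where $|\Phi|\le2$, \eqref{Pointwise} gives $|\nabla v|/v\le C\,|\Phi|$ and~\eqref{Inverse} applies. Where $|\Phi|>2$, we use $\nabla v\cdot F=|\nabla v|^2$ to bound the left-hand side by
\[
C\,\frac{1+|\nabla v|^2}v\le C\,\cb F\le C\,|\Phi|^2\le C\,|\Phi|\,|\Phi-a|\,.
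\]
By~\eqref{Averages} and~\eqref{Close},
\[
\int P\,d\omega=\frac kd\int\frac{\nabla v}v\cdot(F-F_a)\,d\omega\le\frac C{\sqrt d}\,|a|^2\,.
\]
This contradicts~\eqref{Lower} for large $d$.\end{proof}

For any $\tau>0$, let $\mathcal E_\tau[u]=\A\,\|\nabla u\|_2^2+(1+\tau)\,\|u\|_2^2$.

\begin{proof}[Proof of Theorem~\ref{Thm:Aubin}] Let $\tau=2^{2/d}-1$, so that~\eqref{Sharp} reads $\mathcal E_\tau[u]\ge2^{2/d}\,\|u\|_p^2$. We consider the relaxed problem
\begin{equation}\label{Relaxed}
\kappa=\inf\Big\{\mathcal E_\tau[u]+\sum_jm_j^{2/p}\Big\}\,.
\end{equation}
The infimum runs over all $u\in\mathrm H^1(\S^d)$ and all sequences of masses $m_j\ge0$ and points $x_j\in\S^d$ such that $\varrho=|u|^p\mu+\sum_jm_j\,\delta_{x_j}$ is a probability measure with $\int x\,d\varrho=0$. Testing with $u=1$ gives $\kappa\le2^{2/d}$. By Lemma~\ref{Lem:Relaxed} in Appendix~\ref{App:Relaxed}, there is a minimizer with $u\ge0$.

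If $u\equiv0$, then $m_j=|\sum_{i\neq j}m_i\,x_i|\le1-m_j$ for any $j$. Hence $m_j\le1/2$ and $\kappa=\sum_jm_j^{1-2/d}\ge2^{2/d}$. If $u\not\equiv0$, Lemma~\ref{Lem:Relaxed} shows that we are in case (b), so there are no atoms and $u\equiv1$ by Proposition~\ref{Prop:Rigidity}. In either case $\kappa=2^{2/d}$, which proves~\eqref{Sharp}.

If $u\not\equiv0$ is balanced and realizes equality in~\eqref{Sharp}, then $|u|/\|u\|_p$ is a minimizer for~\eqref{Relaxed}. The same argument shows that $|u|$ is constant, and so is $u$.\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Rigidity}] The function $u=w/\|w\|_p$ solves~\eqref{EL} with $\tau=\A\,\lambda-1>0$, $\ell=0$ and $\kappa=\big(\int w^p\,d\mu\big)^{2/d}\le2^{2/d}$. This is case (a) of Proposition~\ref{Prop:Rigidity}.\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Forms}] We take $C_0\ge1$, so that $\tau=N^{2/d}-1\le1$. Let $\kappa\in[1,N^{2/d}]$ be the infimum of $\mathcal E_\tau[u]$ over the invariant functions such that $\|u\|_p=1$. On the closed manifold $\S^d/\Gamma$, the level $N^{2/d}$ corresponds to the Euclidean Sobolev constant. By~\cite{Au76}, the infimum is therefore achieved if $\kappa<N^{2/d}$. It is thus enough to prove that any nonnegative minimizer $u$ is constant. As in Appendix~\ref{App:Relaxed}, such a function is a smooth positive solution of~\eqref{EL}, here with $\ell=0$. Moreover $\Phi(\gamma\,x)=\gamma\,\Phi(x)$ for any $\gamma\in\Gamma$.

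Let $e$ be a standard Gaussian vector in $\R^{d+1}$ and define
\[
h_\gamma=e\cdot\gamma\,\Phi\,,\qquad\phi_\gamma=\Big(h_\gamma-\max_{\gamma'\neq\gamma}h_{\gamma'}\Big)_+\,.
\]
The $N$ sets $\{\phi_\gamma>0\}$ are disjoint. They have the same $\varrho$-measure because $\phi_\gamma=\phi_{\mathrm{Id}}\circ\gamma$. Hence~\eqref{Dirichlet} applies to each $\phi_\gamma$, and
\begin{equation}\label{Partition}
\tau\int\min_{\gamma\neq\gamma'}|h_\gamma-h_{\gamma'}|^2\,d\nu\le\tau\sum_\gamma\int\phi_\gamma^2\,d\nu\le\A\sum_\gamma\int|\nabla\phi_\gamma|^2\,d\nu\le2\,\A\sum_\gamma\int|\nabla h_\gamma|^2\,d\nu\,.
\end{equation}
Since the action is free, the eigenvalues of any $\gamma\neq\mathrm{Id}$ are roots of unity of order at most $N$, different from $1$. For $\gamma\neq\gamma'$, the Gaussian variable $h_\gamma-h_{\gamma'}$ therefore has standard deviation at least $2\sin(\pi/N)\,|\Phi|\ge4\,|\Phi|/N$. At any given point, the event $|h_\gamma-h_{\gamma'}|<N^{-3}\,|\Phi|$ has probability at most $1/(4\,N^2)$. With probability at least $1/2$, it occurs for no pair. Taking expectations in~\eqref{Partition} and using~\eqref{Remainder}, we obtain
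\[
\tau\int|\Phi|^2\,d\nu\le4\,N^7\,\A\int|D\Phi|^2\,d\nu\le\frac{C\,N^7}d\,\tau\int|\Phi|^2\,d\nu\,.
\]
If $C_0>C$, then $\Phi=0$ and $u$ is constant.\end{proof}

\section{Further results and concluding remarks}

The value of the relaxed problem gives an inequality without constraint. It is obtained by putting in~\eqref{Relaxed} a single atom which restores the balance.
\begin{corollary} Let $d\ge d_0$, $u\in\mathrm H^1(\S^d)$ and $b=\big|\int x\,|u|^p\,d\mu\big|$. Then
\[
\A\,\|\nabla u\|_2^2+b^{2/p}\ge2^{2/d}\,\Big(\big(\|u\|_p^p+b\big)^{2/p}-\|u\|_2^2\Big)\,.
\]
\end{corollary}

By duality, as in~\cite{DE}, we also obtain a \emph{Keller-Lieb-Thirring} estimate, which is an equality for constant potentials.
\begin{corollary} Let $d\ge d_0$ and let $V\ge0$ be an even potential on $\S^d$ such that $\A\,\|V\|_{d/2}\le2^{2/d}$. Then $\lambda_1(-\Delta-V)\ge-\,\|V\|_{d/2}$.\end{corollary}
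\begin{proof} Replacing $u(x)$ by $\big(u(x)^2+u(-x)^2\big)^{1/2}$ does not increase the Rayleigh quotient, so we may assume that $u$ is even, hence balanced. By H\"older's inequality and~\eqref{Sharp},
\[
\int V\,u^2\,d\mu\le\|V\|_{d/2}\,\|u\|_p^2\le\|\nabla u\|_2^2+\|V\|_{d/2}\,\|u\|_2^2\,.\qedhere
\]
\end{proof}
The Euclidean form of~\eqref{Sharp} is given in Appendix~\ref{App:Stereographic}.

\medskip Several questions remain open. We expect that $\mathcal C_d=2^{2/d}$ for every $d\ge3$, but for $d<d_0$ we have only proved Proposition~\ref{Prop:AllDim}. Our method compares a constant of order $d\,\tau$ in~\eqref{Remainder} with a spectral gap of order $d^2\,\tau$ in~\eqref{Poincare}, and another idea seems to be needed in the lowest dimensions.

In Theorem~\ref{Thm:Forms}, we have not tried to optimize the exponent $7$, but some relation between $d$ and $N$ is necessary. Indeed, let $d$ be odd and let the $N$-th roots of unity act on $\mathbb C^{(d+1)/2}$ by multiplication. Testing the inequality with $u=1+\varepsilon\,(|z_1|^2-|z_2|^2)$ as $\varepsilon\to0$ shows that it fails if $N^{2/d}>2\,(d+1)/d$.

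Finally, one may ask for optimal versions of the inequalities of~\cite{HW}. The multiplier is then a polynomial of higher degree, which the Kazdan-Warner identity no longer controls.

\appendix
\section{The relaxed minimization problem}\label{App:Relaxed}

We use the concentration-compactness lemma of P.-L.~Lions~\cite{Li} in the following form. Assume that $u_n\rightharpoonup u$ in $\mathrm H^1(\S^d)$. Along a subsequence, $|u_n|^p\mu$ converges weakly to $|u|^p\mu+\sum_im'_i\,\delta_{x'_i}$ for some at most countable family of atoms, and
\[
\liminf_{n\to\infty}\A\,\|\nabla u_n\|_2^2\ge\A\,\|\nabla u\|_2^2+\sum_i(m'_i)^{2/p}\,.
\]
\begin{lemma}\label{Lem:Relaxed} The infimum $\kappa$ in~\eqref{Relaxed} is achieved with $u\ge0$. For any minimizer such that $u\ge0$ and $u\not\equiv0$, the function $u$ is a smooth positive solution of~\eqref{EL} for some $\ell\in\R^{d+1}$, and the atoms of positive mass satisfy~\eqref{Atoms}.\end{lemma}
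\begin{proof} Take a minimizing sequence $\big(u_n,(m_{j,n},x_{j,n})_{j\ge1}\big)$ with $u_n\ge0$ and $m_{j,n}$ nonincreasing in $j$. Then $m_{j,n}\le1/j$, so that
\[
\sum_{j>j_0}m_{j,n}\le j_0^{-2/d}\,\sum_jm_{j,n}^{2/p}\,.
\]
After a diagonal extraction, each $(m_{j,n},x_{j,n})$ converges, and this bound shows that the atomic parts converge weakly with no loss of mass. We may also assume that $u_n\to u$ weakly in $\mathrm H^1$ and strongly in $\mathrm L^2$. Let us append the atoms $(m'_i,x'_i)$ given by the lemma of Lions to the limiting ones. The resulting configuration is admissible, and it is a minimizer by Fatou's lemma.

Now consider a minimizer with $u\ge0$ and $u\not\equiv0$. The differential at $u$ of the map $u\mapsto\int(1,x)\,|u|^p\,d\mu\in\R^{d+2}$ is onto, because a nonzero affine function cannot vanish on a subset of $\S^d$ of positive measure. By the Lagrange multiplier rule, there is a unique affine function $K$ such that
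\[
\mathcal E_\tau[u]+\sum_jm_j^{2/p}-\frac2p\int K\,d\varrho
\]
is stationary with respect to $u$. The rule also applies to the variables $(u,m_j,x_j)$, for any fixed $j$ such that $m_j>0$, and it yields the same $K$ by uniqueness. Hence
\[
-\,\A\,\Delta u+(1+\tau)\,u=K\,u^{p-1}\,,\qquad K(x_j)=m_j^{-2/d}\,,\qquad\nabla K(x_j)=0\,.
\]
It follows that $\kappa=\mathcal E_\tau[u]+\sum_jm_j^{2/p}=\int K\,d\varrho$. Since $\int x\,d\varrho=0$, the constant term of $K$ is $\kappa$. Weak solutions of this critical equation are bounded by~\cite{Tr}. Elliptic regularity and the strong maximum principle then show that $u$ is positive and smooth.\end{proof}

\section{Stereographic projection}\label{App:Stereographic}

Let us parametrize $\S^d$ by $x=\big(2\,\xi,|\xi|^2-1\big)/\cb\xi^2$ with $\xi\in\R^d$, and set $f(\xi)=\big(2/\cb\xi^2\big)^{(d-2)/2}\,u(x)$. Then
\[
\int_{\R^d}|f|^p\,d\xi=|\S^d|\,\|u\|_p^p\,,\qquad4\int_{\R^d}\frac{f^2}{\cb\xi^4}\,d\xi=|\S^d|\,\|u\|_2^2\,,
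\]
\[
\A\int_{\R^d}|\nabla f|^2\,d\xi=|\S^d|\,\big(\A\,\|\nabla u\|_2^2+\|u\|_2^2\big)\,.
\]
Let $\mathsf S_d=|\S^d|^{2/d}/\A$ be the Euclidean Sobolev constant. For $d\ge d_0$, Theorem~\ref{Thm:Aubin} is equivalent to
\[
\int_{\R^d}|\nabla f|^2\,d\xi+\big(2^{2/d}-1\big)\,d\,(d-2)\int_{\R^d}\frac{f^2}{\cb\xi^4}\,d\xi\ge2^{2/d}\,\mathsf S_d\left(\int_{\R^d}|f|^p\,d\xi\right)^{2/p}
\]
for all $f\in\mathrm L^p(\R^d)$ such that $\nabla f\in\mathrm L^2(\R^d)$ and
\[
\int_{\R^d}\frac\xi{\cb\xi^2}\,|f|^p\,d\xi=0\,,\qquad\int_{\R^d}\frac{|\xi|^2-1}{\cb\xi^2}\,|f|^p\,d\xi=0\,.
\]
Equality holds only for the multiples of $\cb\xi^{2-d}$.

\end{document}
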